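\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{nota}{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wt}{wt}

\title{An exponential lower bound on the minimum distance\\ of Quantum LDPC codes from Cayley graphs}
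\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Quantum LDPC code that MacKay, Mitchison and Shokrollahi attach to a binary $[n,k,d]$ code by means of a Cayley graph. When it encodes at least one qubit and $d\geq 5$, we prove that its minimum distance is at least $\max\{2,n/d\}^{d/32}$. This settles a conjecture of Couvreur, Delfosse and Z\'emor, and it is optimal for all $n$ and $d$ up to the constant in the exponent. The best earlier general bound never exceeds $e^{\sqrt{n/2}}$. We also prove the lower bound $2^{n/2-1}/(4nk)^{k-1}$, which is exact for the repetition code and is the square root of the Quantum blocklength, up to a vanishing error in the exponent, whenever $k=o(n/\log n)$.
\end{abstract}

\section{Introduction}

A sparse binary matrix whose rows are orthogonal to themselves and to each other defines a Quantum LDPC code through the CSS construction \cite{CS96,Ste96}. The low-weight rows are then harmless codewords, and the difficulty in bounding the minimum distance is to tell them apart from the harmful ones. Families with linear minimum distance are now known \cite{PK22,LZ22}. Their analysis uses expansion properties built into the construction, and the minimum distance of some older and simpler families is still poorly understood.

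One such family is due to MacKay, Mitchison and Shokrollahi \cite{MMS}. Take a classical $[n,k,d]$ code $C$ with $n$ even. The columns of a parity-check matrix of $C$ define a Cayley graph on $\F_2^{n-k}$, whose adjacency matrix yields a Quantum code $Q(C)$ with stabilizer generators of weight $n$. We write $[[N,K,D]]$ for its parameters, so that $N=2^{n-k}$. Couvreur, Delfosse and Z\'emor \cite{CDZ13} showed that $D=2^{n/2-1}$ when $C$ is the repetition code. For a general code with $d\geq 9$ they obtained $D\geq dn^2/640$, and they conjectured that $D$ is exponential in $d$ \cite[\S 7]{CDZ13}.

To our knowledge, the best general bound since then is that of Delfosse, Li and Thomass\'e \cite[Corollary 5.4]{DLT14}:
\begin{equation}\label{eq:DLT}
D\geq \sum_{0\leq i\leq M}\frac{(n/2)^{i/2}}{i!},\qquad M=\min\Big\{\frac{d-3}{2},\sqrt{n/2}\Big\}.
\end{equation}
The right-hand side is at most $e^{\sqrt{n/2}}$, so it is not exponential in $d$ when $d$ is much larger than $\sqrt n$. In particular, for classical codes of linear minimum distance it is only $e^{O(\sqrt{\log N})}$.

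We prove the conjecture. Our main result, Theorem \ref{thm:main}, states that if $K>0$ and $d\geq5$, then
$$
D\geq \max\{2,\,n/d\}^{d/32}.
$$
For every even $n$ and every $d\leq n$, there is a code of length $n$ and minimum distance at least $d$ with $K>0$ and $D\leq (en/d)^d$. Hence the least possible value of $\log D$ has order $d\log(en/d)$ over the whole range of parameters (Corollary \ref{cor:optimal}). Moreover, every family of classical codes of linear minimum distance with $K>0$ gives Quantum codes with stabilizer weight $O(\log N)$ and minimum distance $N^{\Omega(1)}$.

Our second result, Theorem \ref{thm:smalldim}, extends the square-root bound of \cite{CDZ13} from the repetition code to all codes of small dimension. It states that if $K>0$, then
$$
D\geq \frac{2^{n/2-1}}{(4nk)^{k-1}}.
$$
For $k=1$ this is the exact value, and for $k=o(n/\log n)$ it gives $D\geq N^{1/2-o(1)}$. The repetition code suggests that $D\geq 2^{d/2-1}$ is the sharp form of the conjecture. We prove this inequality in two ranges (Corollary \ref{cor:sharp}), but not for all codes.

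The general bounds of \cite{CDZ13,DLT14} count the vertices of a minimum weight codeword inside balls of the graph. We count instead the short \emph{differences} between its vertices. We show that, for any choice of $t$ coordinates, two vertices of the codeword at distance at most $2t$ differ on half of these coordinates. A single difference can do this for only an exponentially small fraction of the choices. The first statement is of Borsuk--Ulam type, and is proved by repeating a discrete cap product with a cohomology class of degree one. Cutting a cycle repeatedly along such classes is a known idea of systolic geometry, see Guth \cite{Gut10} and, for simplicial complexes, \cite{ABHK,AK}. No topology is needed to read our proofs.

\subsection*{Outline of the article}
Section \ref{sec:prelim} recalls the construction. In Section \ref{sec:basic}, we lift it to the hypercube and determine when it encodes at least one qubit. Section \ref{sec:dist} contains the exponential lower bound and the proof of its optimality. Classical codes of small dimension are treated in Section \ref{sec:small}.

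\section{Preliminaries}\label{sec:prelim}

Throughout, classical codes are binary, linear and nonzero, and their length $n$ is even.

\subsection{Self-orthogonal matrices and Quantum codes}

Let $\M$ be a symmetric $N\times N$ matrix over $\F_2$ with $\M^2=0$. Its row space $\im\M$ is contained in its dual, which is $\Ker\M$. The associated CSS code has length $N$ and encodes $K=\dim(\Ker\M/\im\M)$ qubits. When $K>0$, its minimum distance $D$ is the least weight of a vector of $\Ker\M\setminus\im\M$.

\subsection{Cayley graphs and CSS codes}

Let $C$ be an $[n,k,d]$ code and let $e_1,\ldots,e_n$ be the canonical basis of $\F_2^n$. A full-rank parity-check matrix identifies $\F_2^n/C$ with $\F_2^{n-k}$, and sends the classes of the $e_i$ to its columns. The Cayley graph of $\F_2^n/C$ for these generators has adjacency operator
\begin{equation}\label{eq:M}
(\M\fc)(x)=\sum_{i=1}^n \fc(x+e_i),
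\end{equation}
acting on functions $\fc:\F_2^n/C\to\F_2$. We use \eqref{eq:M} as the definition even if some generators coincide. The operator is symmetric and $\M^2=n\,\Id=0$, so it defines a Quantum code $Q(C)$.

We write $\one$ for the all-one word and $R_n=\{0,\one\}$ for the repetition code. The following is the main theorem of \cite{CDZ13}, where the letter $n$ stands for our $n-1$.

\begin{thm}[{\cite[\S 6]{CDZ13}}]\label{thm:CDZ}
For even $n\geq4$, the code $Q(R_n)$ has parameters $[[2^{n-1},2^{n/2},2^{n/2-1}]]$.
\end{thm}

\section{Basic properties of the codes $Q(C)$}\label{sec:basic}

\subsection{Context and notation}

As in \cite{CDZ13}, we distinguish \emph{small} words, which are the elements of $\F_2^n$, from \emph{big} words, which are written in Gothic letters. It will be convenient to work in the hypercube rather than in its quotient. Thus a big word is a function $\fc:\F_2^n\to\F_2$, and we identify it with its support. Two small words are \emph{neighbours} if they are at Hamming distance $1$, and $\B(y,r)$ is the Hamming ball of centre $y$ and radius $r$.

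\begin{defn}
Let $\E(C)$ be the space of big words that are constant on the cosets of $C$. For $\fc\in\E(C)$, let $\wt_C(\fc)$ be the number of cosets contained in $\fc$. A \emph{$C$-cycle} is a word $\fc\in\E(C)$ with $\M\fc=0$. It is a \emph{$C$-boundary} if $\fc=\M\fb$ for some $\fb\in\E(C)$, and it is \emph{nontrivial} otherwise.
\end{defn}

With this dictionary, $K>0$ if and only if a nontrivial $C$-cycle exists, and $D$ is the minimum of $\wt_C$ over these cycles.

\subsection{Translations and linear forms}

\begin{nota}
For $a,u\in\F_2^n$, define operators on big words by
$$
(\tau_a\fc)(x)=\fc(x+a),\qquad (\theta_u\fc)(x)=(u\cdot x)\,\fc(x),\qquad \M_u=\sum_{i\,:\,u_i=1}\tau_{e_i}.
$$
\end{nota}

The operators $\tau_a$, $\M_u$ and $\M=\M_{\one}$ commute with each other and preserve $\E(C)$. The operator $\theta_u$ preserves $\E(C)$ when $u\in C^\perp$.

\begin{lem}\label{lem:comm}
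For all $a,u\in\F_2^n$, we have
$$
\tau_a\theta_u=\theta_u\tau_a+(u\cdot a)\tau_a,\qquad \M\theta_u=\theta_u\M+\M_u,\qquad \M_u^2=(u\cdot\one)\,\Id.
$$
\end{lem}

\begin{proof}
The first identity follows from $u\cdot(x+a)=u\cdot x+u\cdot a$. Summing it over $a=e_1,\ldots,e_n$ gives the second. For the third, the $\tau_{e_i}$ are commuting involutions, so the cross terms cancel in pairs.
\end{proof}

\subsection{When the Quantum code is nontrivial}

The next criterion concerns the binary rank of $\M$, which has been studied in connection with sandpile groups \cite{GMMY,IKKY}. We claim no novelty for it and give a proof for completeness.

\begin{prop}\label{prop:nontrivial}
We have $K>0$ if and only if $\one\in C$. In that case, either $C=R_n$ or $n\geq2d$.
\end{prop}

\begin{proof}
If $\one\notin C$, choose $u\in C^\perp$ with $u\cdot\one=1$. For a $C$-cycle $\fc$, Lemma \ref{lem:comm} gives $\M(\M_u\theta_u\fc)=\M_u^2\fc=\fc$. Since $\M_u\theta_u\fc\in\E(C)$, we get $K=0$.

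For the converse, we first show that if $Q(C)$ encodes no qubit, then neither does $Q(C')$ for any subcode $C'$ of index $2$. Take $a\in C\setminus C'$ and $u\in C'^\perp$ with $u\cdot a=1$. Let $\fc$ be a $C'$-cycle. Then $(\Id+\tau_a)\fc$ is a $C$-cycle, so it equals $\M\fb$ with $\fb\in\E(C)$. By Lemma \ref{lem:comm}, $(\Id+\tau_a)\theta_u\fb=\fb$. Hence $\fc+\M\theta_u\fb$ is fixed by $\tau_a$. It is therefore a $C$-cycle, and so a $C$-boundary. As $\theta_u\fb\in\E(C')$, the word $\fc$ is a $C'$-boundary.

If $\one\in C$ and $K=0$, iterating this shows that $Q(R_n)$ encodes no qubit. This contradicts Theorem \ref{thm:CDZ} for $n\geq4$, and the fact that $\M$ vanishes on $\E(R_2)$ for $n=2$.

Finally, if $\one\in C$ and $a\in C\setminus R_n$, then $a$ and $a+\one$ are nonzero codewords whose weights add up to $n$.
\end{proof}

\section{On the minimum distance of the Quantum code}\label{sec:dist}

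The goal of this section is the following theorem.

\begin{thm}\label{thm:main}
Let $C$ be an $[n,k,d]$ code with $d\geq5$ such that $Q(C)$ encodes at least one qubit. For every integer $t$ with $1\leq t<d/4$, the minimum distance of $Q(C)$ satisfies
\begin{equation}\label{eq:main_t}
D>2\left(\frac{n}{8t}\right)^{t/4}.
\end{equation}
Moreover,
\begin{equation}\label{eq:main}
D\geq\max\{2,\,n/d\}^{d/32}.
\end{equation}
\end{thm}

We prove it in \S\ref{subsec:proof}, after two preparatory statements.

\subsection{Cutting a cycle}

The first statement says that if a nontrivial cycle is split into two parts in a suitable way, then the interface between the parts carries another nontrivial cycle.

\begin{lem}\label{lem:cut}
Let $\fc$ be a nontrivial $C$-cycle and let $i\in\{1,\ldots,n\}$. Let $g$ be a map from the set $\fc$ to $\F_2$ such that
\begin{equation}\label{eq:equiv}
g(x+a)=g(x)+a_i\qquad\text{for all }x\in\fc,\ a\in C.
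\end{equation}
Then there is a nontrivial $C$-cycle $\fc'$ such that every $y\in\fc'$ has two neighbours $y',y''\in\fc$ with $g(y')=0$ and $g(y'')=1$.
\end{lem}

\begin{proof}
Let $\fp$ be the big word $\{x\in\fc : g(x)=1\}$ and set $\fc'=\M\fp$. By \eqref{eq:equiv}, the map $x\mapsto g(x)+x_i$ is constant on each coset of $C$ contained in $\fc$. Hence $\fb=\fp+\theta_{e_i}\fc$ lies in $\E(C)$. Since $\M\fc=0$, Lemma \ref{lem:comm} gives
$$
\fc'=\M\fb+\M\theta_{e_i}\fc=\M\fb+\tau_{e_i}\fc.
$$
The map $\tau_{e_i}$ is a bijection of $\E(C)$ that commutes with $\M$. So $\tau_{e_i}\fc$ is a nontrivial $C$-cycle, and so is $\fc'$.

A vertex $y\in\fc'$ has an odd number of neighbours in $\fp$ and an even number of neighbours in $\fc$. It therefore has at least one neighbour in $\fp$ and at least one in $\fc\setminus\fp$.
\end{proof}

\subsection{A balancing property of nontrivial cycles}

\begin{prop}\label{prop:balanced}
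Let $\fc$ be a nontrivial $C$-cycle and let $(i_1,\ldots,i_t)\in\{1,\ldots,n\}^t$, repetitions being allowed. There exist $y\in\F_2^n$ and a probability distribution $\mu$ on $\fc\cap\B(y,t)$ such that
$$
\mu(\{x : x_{i_j}=1\})=\tfrac12\qquad\text{for } j=1,\ldots,t.
$$
\end{prop}

\begin{proof}
For $0\leq \ell\leq t$, call \emph{$\ell$-witness} of $y\in\F_2^n$ a probability distribution on $\fc\cap\B(y,\ell)$ under which each of the coordinates $i_1,\ldots,i_\ell$ equals $1$ with probability $1/2$. A nontrivial cycle is nonempty, so it suffices to prove the following for $\ell=t$.

\medbreak
\noindent{\it Claim.} For $0\leq\ell\leq t$, there is a nontrivial $C$-cycle $\fc_\ell$ all of whose vertices have an $\ell$-witness.
\medbreak

For $\ell=0$, take $\fc_0=\fc$ and the Dirac masses. Assume that $\fc_\ell$ has been constructed for some $\ell<t$, and set $i=i_{\ell+1}$.

Choose one vertex $y$ in each coset of $C$ contained in $\fc_\ell$, together with an $\ell$-witness $\mu_y$. For $a\in C$, let $\mu_{y+a}$ be the translate of $\mu_y$ by $a$. This is an $\ell$-witness of $y+a$, because $\fc$ is invariant under translation by $a$ and a uniform bit remains uniform when it is flipped. For $y\in\fc_\ell$, set
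$$
p(y)=\mu_y(\{x:x_i=1\})\qquad\text{and}\qquad
g(y)=\begin{cases}0&\text{if }p(y)<1/2,\\ 1&\text{if }p(y)>1/2,\\ y_i&\text{if }p(y)=1/2.\end{cases}
$$
For $a\in C$, we have $p(y+a)=p(y)$ if $a_i=0$ and $p(y+a)=1-p(y)$ if $a_i=1$. Thus $g(y+a)=g(y)+a_i$ in all three cases. Let $\fc_{\ell+1}$ be the nontrivial cycle obtained by applying Lemma \ref{lem:cut} to $\fc_\ell$ and $g$.

Every $y\in\fc_{\ell+1}$ has neighbours $y',y''\in\fc_\ell$ with $p(y')\leq 1/2\leq p(y'')$. Choose $\lambda\in[0,1]$ such that $\lambda p(y')+(1-\lambda)p(y'')=1/2$. The distribution $\lambda\mu_{y'}+(1-\lambda)\mu_{y''}$ is supported on $\fc\cap\B(y,\ell+1)$. Coordinate $i$ is uniform under it by the choice of $\lambda$. Each of the coordinates $i_1,\ldots,i_\ell$ is uniform under both $\mu_{y'}$ and $\mu_{y''}$, hence under their mixture. This mixture is therefore an $(\ell+1)$-witness of $y$.
\end{proof}

\subsection{The lower bound}\label{subsec:proof}

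\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\fc$ be a nontrivial $C$-cycle with $\wt_C(\fc)=D$, let $1\leq t<d/4$, and consider the set of short differences
$$
V=\{x+x' \ :\ x,x'\in\fc,\ 0<\wt(x+x')\leq 2t\}.
$$

\medbreak
\noindent{\it Step 1. We have $\#V\leq\binom D2$.}
If $x+x'\in V$, then $x$ and $x'$ lie in distinct cosets of $C$, since $2t<d$. So $V$ is covered by the sums of two distinct cosets contained in $\fc$, and these sums form at most $\binom D2$ cosets. Two elements of $V$ in the same coset differ by a codeword of weight at most $4t<d$, and hence are equal.

\medbreak
\noindent{\it Step 2.}
Say that $v\in\F_2^n$ \emph{hits} the sequence $(i_1,\ldots,i_t)$ if $v_{i_j}=1$ for at least $t/2$ values of $j$. We show that every sequence is hit by some $v\in V$. Take $y$ and $\mu$ from Proposition \ref{prop:balanced}, and draw $x,x'$ independently from $\mu$. For each $j$, the bits $x_{i_j}$ and $x'_{i_j}$ are independent and uniform. The expected number of $j$ for which they differ is thus $t/2$, and for some outcome $v=x+x'$ hits the sequence. This $v$ is nonzero, and it has weight at most $2t$ because $x,x'\in\B(y,t)$.

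\medbreak
\noindent{\it Step 3.}
Fix $v\in V$ and set $h=\lceil t/2\rceil$. A uniformly random index belongs to the support of $v$ with probability at most $2t/n<1$. Using $\binom th\leq2^{t-1}$, the proportion of sequences hit by $v$ is at most
$$
\binom th\left(\frac{2t}{n}\right)^{h}\leq 2^{t-1}\left(\frac{2t}{n}\right)^{t/2}=\frac12\left(\frac{8t}{n}\right)^{t/2}.
$$
By Step 2, $\#V\geq2(n/8t)^{t/2}$. By Step 1, $D^2>2\,\#V$. This proves \eqref{eq:main_t}.

\medbreak
\noindent{\it Final step.}
Take $t=\lceil d/8\rceil$. Then $4t<d$: indeed $t=1$ for $5\leq d\leq8$, and $4t\leq(d+7)/2<d$ for $d>8$. Moreover $(8t/d)^t\leq4$. For $t=1$ this is clear, and for $t\geq2$ it follows from $8t/d<t/(t-1)$. Hence \eqref{eq:main_t} gives
$$
D>2\cdot4^{-1/4}\,(n/d)^{t/4}\geq(n/d)^{d/32}.
$$
This is \eqref{eq:main} when $n\geq2d$. Otherwise $C=R_n$ by Proposition \ref{prop:nontrivial}, and $D=2^{d/2-1}\geq2^{d/32}$ by Theorem \ref{thm:CDZ}.
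\end{proof}

\begin{rem}\label{rem:16}
When $n\geq 2d$, the choice $t=\lfloor(d-1)/4\rfloor$ in \eqref{eq:main_t} gives $D>2(n/2d)^{(d-4)/16}$, which is better than \eqref{eq:main} for large $d$ and $n/d$.
\end{rem}

\subsection{Optimality}

For $n$ even and $d\leq n$, let $\Delta(n,d)$ be the least minimum distance of $Q(C)$, where $C$ ranges over the codes of length $n$ and minimum distance at least $d$ for which $K>0$.

\begin{cor}\label{cor:optimal}
For all even $n$ and all $d$ with $5\leq d\leq n$,
$$
\left(\frac{en}{d}\right)^{d/80}\leq\Delta(n,d)\leq\left(\frac{en}{d}\right)^{d}.
$$
\end{cor}

\begin{proof}
Since $e<2^{3/2}$, we have $ex\leq\max\{2,x\}^{5/2}$ for all $x>0$. By \eqref{eq:main}, a code of minimum distance $d'\geq d$ with $K>0$ therefore satisfies
\begin{equation}\label{eq:80}
D\geq(en/d')^{d'/80}.
\end{equation}
The right-hand side increases with $d'$ on $(0,n]$, which gives the lower bound.

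For the upper bound, let $C$ be maximal for inclusion among the codes that contain $\one$ and have minimum distance at least $d$. By maximality, every coset of $C$ contains a word of weight less than $d$. Thus $N\leq\sum_{i<d}\binom ni\leq(en/d)^d$. By Proposition \ref{prop:nontrivial} we have $K>0$, and obviously $D\leq N$.
\end{proof}

\begin{cor}\label{cor:poly}
Assume that $K>0$ and $d\geq5$.
\begin{enumerate}[(i)]
\item If $d\geq\delta n$, then $D\geq N^{\delta/32}$.
\item If $C$ meets the Gilbert--Varshamov bound $2^{n-k}\leq\sum_{i<d}\binom ni$, then $D\geq N^{1/80}$.
\end{enumerate}
\end{cor}

\begin{proof}
Use \eqref{eq:main} and $N\leq2^n$ for (i), and \eqref{eq:80} and $N\leq(en/d)^d$ for (ii).
\end{proof}

\section{The Quantum codes associated to codes of small dimension}\label{sec:small}

We now compare an arbitrary code containing $\one$ with its subcode $R_n$, and prove the following.

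\begin{thm}\label{thm:smalldim}
Let $C$ be a code of length $n$ and dimension $k$ such that $Q(C)$ encodes at least one qubit. Then
$$
D\geq\frac{2^{n/2-1}}{(4nk)^{k-1}}.
$$
In particular, $D\geq N^{1/2-o(1)}$ for any family of such codes with $k=o(n/\log n)$.
\end{thm}

This applies, for instance, to Reed--Muller codes of any fixed order.

A $C$-cycle is also an $R_n$-cycle, but it may be an $R_n$-boundary without being a $C$-boundary. Theorem \ref{thm:CDZ} alone is therefore not enough. We need to write small $R_n$-cycles as boundaries of small words, and to correct these words $k-1$ times. We do this for a norm that is smaller than the weight. (A filling inequality for the faces of the same antipodal quotient of the hypercube, which form a different chain complex, is proved in \cite{LLZ22}.)

\subsection{A recursive description of $Q(R_n)$}

Set $G_n=\F_2^n/R_n$. We regard $\E(R_n)$ as the space of functions on $G_n$, and write $\M_n$ for the restriction of $\M$ to it. The next lemma is a variant of the block decomposition in \cite[\S 6.3]{CDZ13}.

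\begin{lem}\label{lem:rec}
For $n\geq4$, there is a group isomorphism $G_n\simeq\F_2^2\times G_{n-2}$ with the following property. Write $\fc\in\E(R_n)$ as $(\fc_{00},\fc_{01},\fc_{10},\fc_{11})$, where $\fc_\alpha=\fc(\alpha,\cdot)\in\E(R_{n-2})$. Then
\begin{equation}\label{eq:rec}
(\M_n\fc)_\alpha=\M_{n-2}\,\fc_\alpha+\tau(\fc_{00}+\fc_{01}+\fc_{10}+\fc_{11})\qquad\text{for all }\alpha\in\F_2^2,
\end{equation}
where $\tau$ is a fixed translation of $G_{n-2}$.
\end{lem}

\begin{proof}
Let $s_1,\ldots,s_{n-2}$ be the canonical generators of $G_{n-2}$. Consider the linear map
$$
e_1\mapsto(10,s_1),\quad e_2\mapsto(01,s_1),\quad e_3\mapsto(11,s_1),\quad e_{i+2}\mapsto(00,s_i)\quad(2\leq i\leq n-2).
$$
It is onto $\F_2^2\times G_{n-2}$, a group of order $2^{n-1}$, and it sends $\one$ to $0$. So it induces an isomorphism on $G_n$. Let $\tau$ be the translation by $s_1$. The first three generators contribute $\tau\sum_{\beta\neq\alpha}\fc_\beta$ to $(\M_n\fc)_\alpha$, and the others contribute $(\M_{n-2}+\tau)\fc_\alpha$.
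\end{proof}

\subsection{A filling inequality}

\begin{defn}
For $\fc\in\E(R_2)$, set $\|\fc\|=\wt_{R_2}(\fc)$. For $n\geq4$ and $\fc\in\E(R_n)$, let $\|\fc\|$ be the largest of the three numbers
\begin{equation}\label{eq:norm}
\|\fc_{00}+\fc_{01}\|+\|\fc_{10}+\fc_{11}\|,\qquad
\|\fc_{00}+\fc_{10}\|+\|\fc_{01}+\fc_{11}\|,\qquad
\frac12\sum_{\alpha\in\F_2^2}\|\fc_\alpha\|.
\end{equation}
\end{defn}

\begin{lem}\label{lem:norm}
For all $\fc,\fc'\in\E(R_n)$ and $a\in\F_2^n$, we have
$$
\|\fc\|\leq\wt_{R_n}(\fc),\qquad \|\fc+\fc'\|\leq\|\fc\|+\|\fc'\|,\qquad \|\tau_a\fc\|=\|\fc\|.
$$
\end{lem}

\begin{proof}
By induction on $n$, each of the three expressions in \eqref{eq:norm} has these properties. For the last one, observe that a translation of $G_n$ shifts the index $\alpha$ by an element of $\F_2^2$ and applies the same translation of $G_{n-2}$ to all components. This only permutes the terms within each expression.
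\end{proof}

\begin{prop}\label{prop:fill}
Let $\fz$ be an $R_n$-cycle with $\|\fz\|<2^{n/2-1}$. Then $\fz=\M_n\fb$ for some $\fb\in\E(R_n)$ with $\|\fb\|\leq(n-2)\|\fz\|$.
\end{prop}

\begin{proof}
We argue by induction on $n$. For $n=2$ the hypothesis forces $\fz=0$. Let $n\geq4$ and set $\fs=\sum_\alpha\fz_\alpha$. By \eqref{eq:rec},
\begin{equation}\label{eq:cyc}
\M_{n-2}\,\fz_\alpha=\tau\fs\qquad\text{for all }\alpha.
\end{equation}
In particular, the sum of any two components of $\fz$ is an $R_{n-2}$-cycle.

\medbreak
\noindent{\it Step 1. Choice of $\fb$.}
The statement is invariant under translations. Translating by $(10,0)$ swaps the two terms of the first expression in \eqref{eq:norm} and fixes those of the second, and translating by $(01,0)$ does the opposite. So we may assume that
$$
\|\fz_{10}+\fz_{11}\|\leq\tfrac12\|\fz\|\qquad\text{and}\qquad\|\fz_{01}+\fz_{11}\|\leq\tfrac12\|\fz\|.
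$$
The induction hypothesis applies to both cycles. It gives $\fp,\fq\in\E(R_{n-2})$ with
$$
\M_{n-2}\,\fp=\fz_{10}+\fz_{11},\qquad\M_{n-2}\,\fq=\fz_{01}+\fz_{11},\qquad\max\{\|\fp\|,\|\fq\|\}\leq\tfrac12(n-4)\|\fz\|.
$$
Set $\fb=\fb'+\fb''$, where $\fb'=(\fp+\fq,\ \fq,\ \fp,\ 0)$ and $\fb''=(\tau\fz_{11},0,0,0)$.

\medbreak
\noindent{\it Step 2. We have $\M_n\fb=\fz$.}
The components of $\fb$ add up to $\tau\fz_{11}$, so $(\M_n\fb)_\alpha=\M_{n-2}\fb_\alpha+\fz_{11}$. For $\alpha=01,10,11$ this equals $\fz_\alpha$. For $\alpha=00$, by \eqref{eq:cyc}, it equals $\fz_{10}+\fz_{01}+\fs+\fz_{11}=\fz_{00}$.

\medbreak
\noindent{\it Step 3. The norm of $\fb$.}
For $\fb'$, the first two expressions in \eqref{eq:norm} are $2\|\fp\|$ and $2\|\fq\|$, and the third is at most $\|\fp\|+\|\fq\|$. Thus $\|\fb'\|\leq(n-4)\|\fz\|$. Next, $\|\fb''\|=\|\fz_{11}\|$, which is at most $2\|\fz\|$ by the third expression for $\fz$. Hence $\|\fb\|\leq(n-2)\|\fz\|$.
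\end{proof}

\subsection{From the repetition code to the code $C$}

Assume that $\one\in C$, and fix a basis $\one,a_1,\ldots,a_{k-1}$ of $C$. Set $\delta_j=\Id+\tau_{a_j}$. These operators commute with each other and with $\M$, and $\delta_j^2=0$. The equations below are those of the Koszul complex of the $\delta_j$.

\begin{lem}\label{lem:descent}
Let $\fc$ be a $C$-cycle. Suppose that there are words $\fb_J\in\E(R_n)$, indexed by the subsets $J$ of $\{1,\ldots,k-1\}$, such that
\begin{equation}\label{eq:tower}
\M\fb_\emptyset=\fc\qquad\text{and}\qquad\M\fb_J=\sum_{j\in J}\delta_j\fb_{J\setminus\{j\}}\quad\text{for }J\neq\emptyset.
\end{equation}
Then $\fc$ is a $C$-boundary.
\end{lem}

\begin{proof}
Let $C_r$ be the span of $\one,a_1,\ldots,a_r$. We show by induction on $r$ that \eqref{eq:tower} has a solution in $\E(C_r)$ indexed by the subsets of $\{r+1,\ldots,k-1\}$. The case $r=0$ is the hypothesis, and the case $r=k-1$ is the conclusion.

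Let $(\fb_J)$ be a solution for $r-1$. Choose $u$ with $u\cdot a_r=1$ that is orthogonal to $\one$ and to all $a_j$ with $j\neq r$. Set $P=\Id+\theta_u\delta_r$. By Lemma \ref{lem:comm}, $P$ commutes with $\tau_{\one}$ and with $\tau_{a_j}$ for $j\neq r$, and
$$
\delta_rP=\delta_r+\tau_{a_r}\delta_r=0,\qquad\M P=P\M+\M_u\delta_r,\qquad\M_u^2=0.
$$
In particular, $P$ maps $\E(C_{r-1})$ into $\E(C_r)$. We also have $P\delta_r=\delta_r$ and $P\fc=\fc$. For $J\subset\{r+1,\ldots,k-1\}$, define
$$
\hat\fb_J=P\fb_J+\M_uP\fb_{J\cup\{r\}}\ \in\E(C_r).
$$
Then
\begin{align*}
\M\hat\fb_J&=P\M\fb_J+\M_u\delta_r\fb_J+\M_uP\Big(\delta_r\fb_J+\sum_{j\in J}\delta_j\fb_{(J\setminus\{j\})\cup\{r\}}\Big)\\
&=P\M\fb_J+\sum_{j\in J}\delta_j\M_uP\fb_{(J\setminus\{j\})\cup\{r\}}.
\end{align*}
For $J=\emptyset$ this is $P\fc=\fc$. For $J\neq\emptyset$, substituting \eqref{eq:tower} for $\M\fb_J$ gives $\sum_{j\in J}\delta_j\hat\fb_{J\setminus\{j\}}$.
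\end{proof}

\subsection{Computation of the bound}

\begin{proof}[Proof of Theorem \ref{thm:smalldim}]
By Proposition \ref{prop:nontrivial}, $\one\in C$. Let $\fc$ be a $C$-cycle with $\wt_C(\fc)<2^{n/2-1}/(4nk)^{k-1}$. We show that it is a $C$-boundary. Set $w=\wt_{R_n}(\fc)=2^{k-1}\wt_C(\fc)$, so that
\begin{equation}\label{eq:small}
\|\fc\|\leq w\qquad\text{and}\qquad(2nk)^{k-1}w<2^{n/2-1}.
\end{equation}
By induction on $\#J$, we construct a solution of \eqref{eq:tower} with $\|\fb_J\|\leq n(2nk)^{\#J}w$.

Proposition \ref{prop:fill} provides $\fb_\emptyset$. For $J\neq\emptyset$, let $\fz_J=\sum_{j\in J}\delta_j\fb_{J\setminus\{j\}}$. This is an $R_n$-cycle. Indeed, if $J=\{j\}$ then $\M\fz_J=\delta_j\fc=0$. If $\#J\geq2$, then $\M\fz_J$ is the sum of the words $\delta_j\delta_l\fb_{J\setminus\{j,l\}}$ over ordered pairs of distinct elements of $J$, and these cancel in pairs. By Lemma \ref{lem:norm} and \eqref{eq:small},
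$$
\|\fz_J\|\leq2\,\#J\cdot n(2nk)^{\#J-1}w\leq(2nk)^{\#J}w<2^{n/2-1}.
$$
So Proposition \ref{prop:fill} provides $\fb_J$ with $\M\fb_J=\fz_J$ and the required norm. By Lemma \ref{lem:descent}, $\fc$ is a $C$-boundary.

For the last assertion, if $k=o(n/\log n)$ then $(4nk)^{k-1}=2^{o(n)}$, while $N\leq2^n$.
\end{proof}

\begin{cor}\label{cor:sharp}
Assume that $K>0$ and $d\geq5$. If $n\geq512\,d$ or $(k-1)\log_2(4nk)\leq n/4$, then
$$
D\geq2^{d/2-1}.
$$
\end{cor}

\begin{proof}
In the first case, take $t=\lfloor(d-1)/4\rfloor$. Then $n/8t\geq2^8$ and $d\leq4t+4$, so \eqref{eq:main_t} gives $D>2^{2t+1}\geq2^{d/2-1}$. In the second case we apply Theorem \ref{thm:smalldim}. If $k=1$, it gives $D\geq2^{n/2-1}$. If $k\geq2$, it gives $D\geq2^{n/4-1}$, and $n\geq2d$ by Proposition \ref{prop:nontrivial}.
\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item Corollary \ref{cor:optimal} determines $\log\Delta(n,d)$ up to a constant factor, but we have not found the best constant. In particular, we do not know whether $D\geq2^{d/2-1}$ holds for all codes, as it does with equality for the repetition code. By Corollary \ref{cor:sharp}, a counterexample with $d\geq5$ must have $2d\leq n<512\,d$ and dimension $\Omega(n/\log n)$.

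\item When $n$ is very large compared with $d$, the bound \eqref{eq:DLT} remains the better one. For large $d$ it behaves roughly like $(n/d^2)^{d/4}$, against $(n/d)^{d/16}$ in Remark \ref{rem:16}, and the two cross near $n=d^{7/3}$. A bound of the form $(cn/d)^{d/4}$ would improve on both when $n/d$ is large. Part of our loss comes from counting pairs of vertices, which bounds $D^2$ rather than $D$.

\item None of the lower bounds proved here shows that $D$ can exceed $\sqrt N$ by a power of $N$. Whether this happens for some classical codes with $n=O(\log N)$ is, as far as we know, open.
\end{itemize}

\end{document}
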